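# Resonant Diraxiogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Diraxiogenesis the rotating Pseudo-Nambu-Goldstone boson of a Dirac Seesaw produces both the baryon asymmetry and dark matter. The existing scenario needs reheating temperatures around $10^{14}$–$10^{15}$ GeV, a tuned eccentricity or extra fields to keep the dark matter cold, and a cancellation between two Seesaws. We show that the Type II Dirac Seesaw alone avoids all three requirements if its heavy doublet is in the plasma. The top Yukawa coupling makes the thermal masses of the two doublets cross, and at the crossing the rotation resonantly transfers charge to the heavy doublet. We obtain the transferred fraction in closed form at leading order in kinetic theory and bound its dependence on the collision rates from both sides. The result holds for any eccentricity and for a fragmented condensate. The baryon asymmetry is linear in the neutrino mass instead of quadratic, which enhances it by up to $4\times10^{13}$ at fixed temperature, charge and decay constant. Cogenesis works with $T_\text{RH}=2\times10^8$ GeV for matter-like reheating and with $T_\text{RH}=3\times10^5$ GeV for radiation-like reheating. It can be accompanied by an observable $\Delta N_\text{eff}\simeq0.05$.

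## 1 Introduction

A complex scalar that starts far from its minimum can be set into rotation by a small symmetry breaking term [1]. The rotating phase biases reactions in the plasma, as in spontaneous baryogenesis [2]. Axiogenesis [3] uses this bias to generate baryons, while the charge left in the condensate becomes dark matter through kinetic misalignment [4]. In Lepto-Axiogenesis [5] the relevant reaction comes from the operator responsible for Majorana neutrino masses.

Berbig [6] extended this idea to Dirac neutrinos. The Dirac Seesaws contain a Pseudo-Nambu-Goldstone boson, the Diraxion, and a radial mode, the Saxion. The rotation separates lepton number between the Standard Model (SM) and the right handed neutrinos $\nu_R$, which realizes Dirac Leptogenesis [7]. Reference [6] integrates out the Seesaw messengers, so the transfer rate is proportional to $m_\nu^2$. Cogenesis of baryons and dark matter then typically needs $T_\text{RH}\gtrsim10^{14}$–$10^{15}$ GeV. Diraxions from parametric resonance are too warm unless the eccentricity parameter is tuned to $\varepsilon\simeq0.8$ or further fields thermalize them. The loop corrections to the Saxion mass have to cancel between a Type I and a Type II Seesaw, and the predicted dark radiation is unobservable. Thermalized messengers were left as an open direction.

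For Majorana neutrinos, light messengers are known to allow much lower scales [8–10]. The closest of these works is [10]. There inverse decays charge a scalar triplet, which acts as a reservoir and passes its asymmetry on to the leptons.

Less is known for Dirac neutrinos. The composite model of [11] treats the decoupling temperature as a free parameter and predicts $\Delta N_\text{eff}\geq0.14$, above the recent limit $\Delta N_\text{eff}<0.107$ [12]. Spontaneous Dirac Leptogenesis from a lepto-axion [13] uses a heavy field that decays, so the dark matter has a separate origin.

In this work we put the heavy doublet $\eta$ of the Type II Dirac Seesaw in the plasma and use it as a reservoir, following the idea of [10]. Unlike a triplet, $\eta$ mixes with the Higgs before electroweak symmetry breaking. This leads to a thermal level crossing, which we find to be about twenty times more efficient than inverse decays. Our main result is equation (4.15).

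Several other ingredients are known:

- Asymmetries stored in a second doublet were considered in [14, 15].
- One slow decay channel suffices to protect an asymmetry from washout [16].
- The kinetic equations are those of [17, 18], and the effect of pair annihilation on flavor oscillations was pointed out in [19].
- The insensitivity of a narrow thermal resonance to its width is familiar from hidden photons [20].

To our knowledge the charge transfer at the crossing, the bound (4.9) and the resulting low-scale cogenesis for Dirac neutrinos are new.

Sections 2 and 3 introduce the model and the rotation. The baryon asymmetry is derived in section 4. Sections 5 to 8 treat dark matter, dark radiation, isocurvature and thermalization, where we largely keep the estimates of [6] so that the two scenarios can be compared. Section 9 presents three benchmark points, called A, B and C, and we conclude in section 10.

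## 2 Model

### 2.1 Type II Dirac Seesaw

We add a singlet $\sigma$, a doublet $\eta$ and three $\nu_R$ to the SM [21]. All of them carry charge $+1$ under a global $\text{U}(1)_\text{D}$, and B−L is exact. The relevant interactions are

$$
-\mathcal L\supset\lambda_\sigma\Big(|\sigma|^2-\frac{v_\sigma^2}{2}\Big)^2+M_\eta^2\,\eta^\dagger\eta+\big(\kappa\,\sigma\,\eta^\dagger H+\overline L\,Y_\nu\,\tilde\eta\,\nu_R+\text{h.c.}\big)+V_4, \tag{2.1}
$$

$$
\begin{aligned}
V_4={}&\lambda_H(H^\dagger H)^2+\lambda_\eta(\eta^\dagger\eta)^2+\lambda_3H^\dagger H\,\eta^\dagger\eta+\lambda_4|H^\dagger\eta|^2\\
&+\Big(|\sigma|^2-\frac{v_\sigma^2}{2}\Big)\big(\lambda_{\sigma H}H^\dagger H+\lambda_{\sigma\eta}\eta^\dagger\eta\big).
\end{aligned}\tag{2.2}
$$

We take the doublet quartics to be at most of order $0.1$. In the vacuum the doublets mix with the angle $\delta=\kappa v_\sigma/(\sqrt2M_\eta^2)\ll1$, and the neutrino mass matrix is $Y_\nu\delta\,v_H/\sqrt2$. Hence

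$$
\delta\sqrt{\text{tr}\,Y_\nu^\dagger Y_\nu}=y_\nu\equiv\frac{\sqrt{2\sum m_\nu^2}}{v_H}=2.87\times10^{-13} \tag{2.3}
$$

for $\sum m_\nu^2=(0.05\text{ eV})^2$ and $v_H=246$ GeV.

### 2.2 Saxion and Diraxion

We write $\sigma=Se^{-i\theta}/\sqrt2$. The Saxion mass is $m_S^2=2\lambda_\sigma v_\sigma^2$, and the charge density is

$$
n_\theta=i(\sigma^*\dot\sigma-\sigma\dot\sigma^*)=S^2\dot\theta. \tag{2.4}
$$

The symmetry is explicitly broken by a dimension seven operator $\sigma^N|\sigma|^{7-N}$ and possibly by a tadpole:

$$
V_\text{br}=-\frac{m_7^2v_\sigma^2}{N^2}\Big(\frac{S}{v_\sigma}\Big)^7\cos N\theta-m_1^2v_\sigma S\cos\theta. \tag{2.5}
$$

Points A and B have $N=7$ and $m_1\gg m_7$. The first term then starts the rotation and the second sets the Diraxion mass $m_a\simeq m_1$. Point C has $N=1$ and $m_1=0$, so a single operator does both, as in [6]. In all cases the vacuum is unique and the decay constant is $v_\sigma$.

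### 2.3 Decays of the heavy doublet

For $v_\sigma\gg M_\eta$ two channels matter: $\eta\to\overline L\nu_R$ and, through the mixing, the decay to third generation quarks. Their widths are

$$
\Gamma_\nu=\frac{\text{tr}\,Y_\nu^\dagger Y_\nu}{16\pi}M_\eta,\qquad\Gamma_t=\frac{3y_t^2\delta^2}{16\pi}M_\eta,\qquad b\equiv\frac{\Gamma_\nu}{\Gamma_\nu+\Gamma_t}. \tag{2.6}
$$

The mode $\eta\to H\sigma$ is smaller than $\Gamma_t$ by a factor $2M_\eta^2/(3y_t^2v_\sigma^2)$. Equation (2.3) lets us trade $\delta$ for the branching ratio $b$:

$$
\delta^2=\frac{y_\nu}{\sqrt3\,y_t}\sqrt{\frac{1-b}{b}}. \tag{2.7}
$$

During radiation domination the Hubble rate is $\mathcal H=T^2/M_0$ with $M_0=M_\text{Pl}/(1.66\sqrt{g_*})$. We use $M_\text{Pl}=1.22\times10^{19}$ GeV and $g_*=110.75$, so $M_0=6.98\times10^{17}$ GeV and the entropy density is $s=48.6\,T^3$. The decay parameters $D_i\equiv\Gamma_i/\mathcal H(M_\eta)$ are

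$$
D_t=\frac{M_*}{M_\eta}\sqrt{\frac{1-b}{b}},\qquad D_\nu=\frac{M_*}{M_\eta}\sqrt{\frac{b}{1-b}},\qquad M_*\equiv\frac{\sqrt3\,y_ty_\nu M_0}{16\pi}=4.5\text{ TeV}, \tag{2.8}
$$

where $y_t=0.65$. We take $b\geq1/2$ and $D_t\ll1$.

## 3 Two-field dynamics

We adopt the initial conditions of [6]. The Saxion starts at $S_i\gg v_\sigma$ and begins to oscillate when $3\mathcal H=m_S(S_i)=\sqrt{3\lambda_\sigma}S_i$. The charge at that time is parameterized as

$$
n_\theta=\varepsilon\,\frac{\lambda_\sigma S_i^4/4}{m_S(S_i)}=\frac{\varepsilon\sqrt{\lambda_\sigma}}{4\sqrt3}S_i^3,\qquad\varepsilon\simeq\frac{24}{N}\frac{m_7^2}{m_S^2}\Big(\frac{S_i}{v_\sigma}\Big)^3. \tag{3.1}
$$

The second relation is the usual order of magnitude estimate, in which the torque from (2.5) acts for one Hubble time with $|\sin N\theta_i|\simeq1$. We choose the direction of rotation such that $n_\theta>0$.

If the inflaton redshifts like matter, $n_\theta/\rho_\text{inf}$ is constant until reheating, where $\rho_\text{inf}/s=3T_\text{RH}/4$. If the inflaton oscillates in a quartic potential it redshifts like radiation [22], and $n_\theta/\mathcal H^{3/2}$ is constant instead. The yields $Y_\theta=n_\theta/s$ are

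$$
Y_\theta=\frac{\sqrt6\,\pi}{2}\,\varepsilon\,\frac{v_\sigma}{m_S}\frac{S_iT_\text{RH}}{M_\text{Pl}^2}\qquad\text{(matter-like)}, \tag{3.2}
$$

$$
Y_\theta=6.8\times10^{-3}\,\varepsilon\,\lambda_\sigma^{-1/4}\Big(\frac{S_i}{M_0}\Big)^{3/2}\qquad\text{(radiation-like)}. \tag{3.3}
$$

We do not assume that the orbit becomes circular or that the field stays homogeneous. Parametric resonance may fragment the condensate, but it conserves the charge. Apart from $Y_\theta$ we only need an upper limit on the average of $S^2$. Appendix C gives

$$
\langle S^2\rangle\leq v_\sigma^2+\frac{\hat S^2}{\sqrt3},\qquad\hat S\equiv S_i\frac{a_i}{a}=\Big(\frac{4\sqrt3\,n_\theta}{\varepsilon\sqrt{\lambda_\sigma}}\Big)^{1/3}, \tag{3.4}
$$

where $a$ is the scale factor and $\lambda_\sigma\hat S^4/4$ is the energy density of the field for $\hat S\gtrsim v_\sigma$.

## 4 Resonant Dirac-Lepto-Axiogenesis

### 4.1 Thermal level crossing

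At high temperature the mass matrix in the basis $(H,\eta)$ is

$$
\mathcal M^2=\begin{pmatrix}c_HT^2&\kappa\sigma^*\\ \kappa\sigma&M_\eta^2+c_\eta T^2\end{pmatrix},\qquad c_H=c_0+\frac{y_t^2}{4}+\frac{\lambda_H}{2},\qquad c_\eta=c_0+\frac{\lambda_\eta}{2}, \tag{4.1}
$$

with $c_0=(3g^2+g'^2)/16+(2\lambda_3+\lambda_4)/12$. The difference of the diagonal entries is

$$
x\equiv M_\eta^2-\Delta c\,T^2,\qquad\Delta c=\frac{y_t^2}{4}+\frac{\lambda_H-\lambda_\eta}{2}. \tag{4.2}
$$

As long as $\lambda_\eta<\lambda_H+y_t^2/2$, it vanishes at $T_\times=M_\eta/\sqrt{\Delta c}$.

We use small $\lambda_{\eta,3,4}$ and the SM couplings at a few times $10^6$ GeV [23], which gives $y_t=0.65$, $\Delta c=0.12$ and $c_H=0.20$. Then $T_\times=2.9M_\eta$, and both doublets are relativistic at the crossing. Running changes $y_t$ by about 10% over the range of our benchmarks.

### 4.2 Transfer rate

Each isospin component is described by $2\times2$ density matrices $f(p)$ for particles and $\bar f(p)$ for antiparticles. For nearly degenerate states they obey [17, 18]

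$$
\dot f=-i[\Omega,f]+\text{collisions},\qquad\dot{\bar f}=-i[\Omega^T,\bar f]+\text{collisions}, \tag{4.3}
$$

where $\Omega=\sqrt{p^2+\mathcal M^2}$. Let $E$ be the common energy near the crossing and $n_B$ the Bose distribution. We define

$$
A=\frac1{2E},\qquad w=-n_B'(E),\qquad(\phi_1,\phi_2)=\int\!\frac{d^3p}{(2\pi)^3}\,w\,\phi_1^*\phi_2 .
$$

The level splitting is then $xA$, and the mixing element is $U\equiv\Omega_{\eta H}=\kappa\sigma A$.

Gauge interactions keep the diagonal entries in kinetic equilibrium. To first order in $\Delta\mu=\mu_\eta-\mu_H$ and in the splitting,

$$
f_{HH}-f_{\eta\eta}=w\,(xA-\Delta\mu),\qquad\bar f_{HH}-\bar f_{\eta\eta}=w\,(xA+\Delta\mu).
$$

The equilibrium matrix $n_B(\Omega)$ has the off-diagonal element $-wU$, and collisions act only on deviations from it. We therefore write

$$
f_{\eta H}=w(-U+\phi_++\phi_-),\qquad\bar f_{H\eta}=w(-U+\phi_+-\phi_-).
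$$

When this is inserted in (4.3), the terms proportional to $xAU$ cancel. At first order in $\kappa$ we are left with

$$
\begin{aligned}
\dot\phi_++\mathcal C_+\phi_++ixA\phi_-&=\kappa(\dot\sigma+i\Delta\mu\,\sigma)A,\\
\dot\phi_-+\mathcal C_-\phi_-+ixA\phi_+&=0.
\end{aligned}\tag{4.4}
$$

The linearized collision operators $\mathcal C_\pm$ are self-adjoint and positive (see appendix A). They are bounded from below by the damping rate from top quark scatterings, which is parametrically $\gamma\sim y_t^2\alpha_sT$.

At our benchmarks the frequency of $\sigma$ is $\sqrt{\lambda_\sigma}\hat S\lesssim10^{-5}T\ll\gamma$, so the time derivatives of $\phi_\pm$ can be dropped. The expansion in $\kappa$ is controlled by $\kappa S/(\gamma T)\lesssim10^{-3}$. Eliminating $\phi_-$ gives

$$
\phi_+=\kappa(\dot\sigma+i\Delta\mu\,\sigma)\big(\mathcal C_++x^2A\,\mathcal C_-^{-1}A\big)^{-1}A.
$$

The mixing changes the diagonal entries as $\dot f_{\eta\eta}=-2\,\text{Im}(U^*f_{\eta H})$ and $\dot{\bar f}_{\eta\eta}=2\,\text{Im}(U^*\bar f_{H\eta})$. After summing over isospin, the asymmetry $n_\eta$ changes at the rate $-8\,\text{Im}(U,\phi_+)$. Since $\text{Im}[\sigma^*(\dot\sigma+i\Delta\mu\,\sigma)]=-(n_\theta-S^2\Delta\mu)/2$, we obtain

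$$
\dot n_\eta+3\mathcal Hn_\eta=4\kappa^2G(x)\,\big(n_\theta-S^2\Delta\mu\big), \tag{4.5}
$$

$$
G(x)=\Big(A,\big(\mathcal C_++x^2A\,\mathcal C_-^{-1}A\big)^{-1}A\Big). \tag{4.6}
$$

The derivation used Cartesian field variables, so it remains valid when the orbit passes close to $S=0$. It also applies point by point to a fragmented field with wave numbers $k\ll\gamma$. Terms linear in the gradient vanish by isotropy, which leaves relative corrections of order $k^2/\gamma^2$.

The source in (4.5) is the Noether charge density, as for the effective operators in [5, 6]. Its volume average is $Y_\theta s$ for every orbit and every such field configuration.

### 4.3 Sum rule

The function $G$ has a peak at $x=0$ with a width of order $\gamma T$. This is small compared to $\Delta c\,T^2$, their ratio being of order $\alpha_s$. Only the area of the peak matters, and appendix B shows that the finite width gives a small correction.

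The area would be independent of the collisions if $\mathcal C_+$ and $\mathcal C_-$ were equal. They differ because pair annihilation relaxes the sum of particles and antiparticles but not their difference. Let $\xi\geq0$ be the smallest number for which

$$
(1+\xi)^{-1}\,\mathcal C_-\leq\mathcal C_+\leq(1+\xi)\,\mathcal C_-. \tag{4.7}
$$

In terms of $B_\pm=A^{-1/2}\mathcal C_\pm A^{-1/2}$, equation (4.6) reads

$$
G(x)=\Big(A^{1/2},\big(B_++x^2B_-^{-1}\big)^{-1}A^{1/2}\Big).
$$

Inversion reverses the order of positive operators. Hence $G(x)$ lies between the two functions obtained by replacing $B_+$ with $qB_-$, where $q=(1+\xi)^{\pm1}$. For these we use the spectral decomposition of $B_-$. Every spectral value $\beta>0$ contributes

$$
\int_{-\infty}^\infty\frac{dx}{q\beta+x^2/\beta}=\frac{\pi}{\sqrt q},
$$

independently of $\beta$. What remains is the norm of $A^{1/2}$, which follows from an integration by parts:

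$$
(A^{1/2},A^{1/2})=\frac{1}{4\pi^2}\int_0^\infty dp\;n_B(E)\equiv\frac{JT}{4\pi^2},\qquad J=\sqrt{c_H}\sum_{n\geq1}K_1(n\sqrt{c_H})\simeq\ln\frac{2}{\sqrt{c_H}}=1.5. \tag{4.8}
$$

Here $K_n$ denotes a modified Bessel function. We conclude that

$$
\int dx\;G(x)=Z\,\frac{JT}{4\pi},\qquad\frac1{\sqrt{1+\xi}}\leq Z\leq\sqrt{1+\xi}. \tag{4.9}
$$

No relaxation time approximation was needed. In particular the fast, infrared sensitive gauge scatterings drop out.

We have not computed $\xi$. Annihilation occurs at a rate of order $\alpha_2^2T$, so power counting gives $\xi\sim\alpha_2^2/(y_t^2\alpha_s)\lesssim0.1$, and we set $Z=1$ in numerical estimates. Even $\xi=1$ would leave $0.7\leq Z\leq1.42$.

### 4.4 Chemical potentials and Boltzmann equations

**The crossing.** We write $\Delta\mu=n_\eta/\chi$. The susceptibility of one doublet is $\chi_\eta=4(1,1)\simeq0.53\,T^2$. The opposite charge resides in the Higgs and is partly shared with the fermions, so $\chi_\eta/2\leq\chi\leq\chi_\eta$. We use $\chi=0.4\,T^2$, which enters only the washout.

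The field oscillates many times during the crossing, so $S^2$ can be replaced by its average. With $\dot x=2M_\eta^2\mathcal H$ at $T_\times$, equation (4.5) integrates to

$$
Y_\eta=R\,Y_\theta\,\frac{1-e^{-W}}{W},\qquad W=\frac{R\langle S^2\rangle}{\chi}, \tag{4.10}
$$

$$
R=\frac{ZJ\kappa^2T_\times}{2\pi M_\eta^2\,\mathcal H(T_\times)}=\frac{ZJ\sqrt{\Delta c}}{\pi}\,\frac{\delta^2M_0M_\eta}{v_\sigma^2}=6.6\,Z\,D_t\frac{M_\eta^2}{v_\sigma^2}. \tag{4.11}
$$

Our benchmarks have $R<10^{-7}$, so the condensate keeps practically all of its charge.

Fermi's golden rule provides a check. For $\sigma=\sigma_0e^{-i\omega t}$ and $\Delta\mu=0$, the transitions $H\to\eta$ and $\eta^\dagger\to H^\dagger$ of both isospin components give

$$
\dot n_\eta=4\int\!\frac{d^3p}{(2\pi)^3}\,2\pi|\kappa\sigma_0A|^2\,\delta_\text{D}(xA)\,w\,\omega=\frac{\kappa^2JT}{\pi}\,n_\theta\,\delta_\text{D}(x),
$$

where $\delta_\text{D}$ is the Dirac distribution. This agrees with (4.5) and (4.9) for $Z=1$.

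**The decays.** Gauge annihilations conserve $Y_\eta$, so after the crossing only the channels in (2.6) change it. Let $z=M_\eta/T$ and $\overline\Gamma_i=\Gamma_iK_1(z)/K_2(z)$. For $S\simeq v_\sigma$, detailed balance gives

$$
\begin{aligned}
\dot Y_{\nu_R}&=\overline\Gamma_\nu\Big[Y_\eta-\frac{\chi_\eta}{s}(\mu_{\nu_R}-\mu_L)\Big],\\
\dot Y_\eta&=-\dot Y_{\nu_R}-\overline\Gamma_t\Big[Y_\eta-\frac{\chi_\eta}{s}(\mu_H+\dot\theta)\Big].
\end{aligned}\tag{4.12}
$$

The lepton chemical potentials are averaged over flavors with the partial widths as weights. The decay terms cancel in the combination $Y_{\nu_R}+bY_\eta$. With Maxwell-Boltzmann statistics $\overline\Gamma_t\chi_\eta=2\Gamma_tM_\eta^2K_1(z)/\pi^2$, and therefore

$$
\frac{d}{dz}\big(Y_{\nu_R}+bY_\eta\big)=\frac{2bD_tM_\eta^2}{\pi^2s}\,zK_1(z)\,\big(\dot\theta+\mu_H+\mu_L-\mu_{\nu_R}\big). \tag{4.13}
$$

The right hand side is proportional to $D_t$. For $D_t\ll1$ a fraction $b$ of the asymmetry (4.10) thus ends up in $\nu_R$, however large $D_\nu$ is. There are three corrections.

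1. The $\dot\theta$ term describes production by inverse decays, which is the analogue of the mechanism in [8, 10]. Using $\int zK_1\,dz=\pi/2$, it contributes $bD_tM_\eta^2Y_\theta/(\pi v_\sigma^2)$. This is 5% of $bRY_\theta$ and has the same sign, so we omit it. It would remain if $\Delta c$ were negative.

2. The other terms describe washout. For one dominant flavor and equilibrated SM interactions, the standard relations $\mu_L=-\frac{221}{711}\mu_{\nu_R}$ and $\mu_H=-\frac{4}{79}\mu_{\nu_R}$ hold, with $\mu_{\nu_R}=6n_{\nu_R}/T^2$. Using $\int z^3K_1\,dz=3\pi/2$, the washout exponent is at most about $1.36\cdot(18/\pi)\,bD_t\simeq8bD_t$.

3. While $\langle S^2\rangle>v_\sigma^2$, the quark channel is enhanced by $\langle S^2\rangle/v_\sigma^2$. By (3.4) the extra loss per e-fold is at most $D_tM_\eta^2\hat S^2/(\sqrt3v_\sigma^2T^2)$. This is constant and below $W_\text{max}/16$, where $W_\text{max}$ is $W$ evaluated with (3.4). It acts until the doublets decay at $T_\text{dec}\simeq M_\eta\min(1,\sqrt{D_\nu+D_t})$.

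We collect the losses in an efficiency factor $\mathcal F$, with

$$
1\geq\mathcal F\gtrsim\frac{1-e^{-W_\text{max}}}{W_\text{max}}\exp\Big[-8bD_t-\frac{W_\text{max}}{16}\ln\frac{M_\eta}{T_\text{dec}}\Big]. \tag{4.14}
$$

### 4.5 Baryon Asymmetry

Once the doublets are gone, $\nu_R$ couples to the plasma only through the effective Yukawa coupling $y_\nu$, which never equilibrates [7]. Conservation of B−L gives $Y_\text{B-L}^\text{SM}=Y_{\nu_R}$. The decays end long before the electroweak crossover, so sphalerons produce $Y_B=\frac{28}{79}\,b\,R\,\mathcal F\,Y_\theta$. Inserting (2.7) and (4.11) yields our main result:

$$
\boxed{\;Y_B=\frac{28}{79}\,\frac{Z\mathcal FJ\sqrt{\Delta c}}{\sqrt3\,\pi\,y_t}\,\sqrt{b(1-b)}\;y_\nu\,\frac{M_0M_\eta}{v_\sigma^2}\,Y_\theta\;} \tag{4.15}
$$

Numerically,

$$
\frac{Y_B}{8.7\times10^{-11}}\simeq Z\mathcal F\cdot2\sqrt{b(1-b)}\cdot Y_\theta\cdot\Big(\frac{M_\eta}{17\text{ TeV}}\Big)\Big(\frac{10^9\text{ GeV}}{v_\sigma}\Big)^2. \tag{4.16}
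$$

For weak washout the asymmetry is largest at $b=1/2$, and it depends on the history of the singlet only through $Y_\theta$. Reheating merely has to precede the crossing, for which we demand $T_\text{RH}\geq3T_\times$.

For unit domain wall number, the Dirac Weinberg operator result of [6] reads in our notation

$$
Y_B^\text{EFT}=\frac{y_\nu^2}{384\pi}\frac{M_0T}{v_\sigma^2}\,Y_\theta, \tag{4.17}
$$

where $T$ is the production temperature. At $T=T_\times$, $b=1/2$ and equal $v_\sigma$ and $Y_\theta$, we find

$$
\frac{Y_B}{Y_B^\text{EFT}}\simeq\frac{11}{y_\nu}\simeq4\times10^{13}. \tag{4.18}
$$

The reason is that a virtual $\eta$ costs both small couplings, $\delta^2\,\text{tr}\,Y_\nu^\dagger Y_\nu=y_\nu^2$. A real $\eta$ costs only $\delta^2\sim y_\nu$ to charge, and it then decays with a branching ratio of order one.

## 5 Dark Matter

Kinetic misalignment gives about $2Y_\theta$ Diraxions per unit entropy [4], and parametric resonance gives about $Y_\theta/\varepsilon$ [6, 24]. We add the two contributions, so the observed abundance requires

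$$
m_aC_aY_\theta=0.44\text{ eV},\qquad C_a\simeq2+\frac1\varepsilon. \tag{5.1}
$$

Eliminating $Y_\theta$ with (4.16) gives the condition for cogenesis:

$$
Z\mathcal F\cdot2\sqrt{b(1-b)}\;M_\eta\simeq38\text{ TeV}\cdot C_a\Big(\frac{m_a}{1\text{ eV}}\Big)\Big(\frac{v_\sigma}{10^9\text{ GeV}}\Big)^2. \tag{5.2}
$$

The Diraxions from parametric resonance are cold enough if [6]

$$
m_S<m_S^\text{max}\equiv0.28\text{ MeV}\Big(\frac{m_a}{10\text{ meV}}\Big)^2\Big(\frac{v_\sigma}{10^6\text{ GeV}}\Big). \tag{5.3}
$$

The cogenesis region of [6] violates this bound, which is why parametric resonance had to be switched off there. The enhancement (4.18) allows $v_\sigma\sim10^9$–$10^{10}$ GeV, where (5.3) holds for a GeV-scale Saxion. No special value of $\varepsilon$ is needed.

Standard misalignment contributes $\Omega_ah^2\simeq0.12\sqrt{m_a/\text{eV}}\,(v_\sigma/5\times10^{11}\text{ GeV})^2$ [6], which is at most about $10^{-5}$ here. Since the vacuum is unique, any string-wall network collapses. Its contribution would be negligible even if it exceeded misalignment a hundredfold. The decay width obeys $\Gamma(a\to\nu\bar\nu)\leq m_a\sum m_\nu^2/(8\pi v_\sigma^2)$, which gives lifetimes above $10^{24}$ s.

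## 6 Dark Radiation

### 6.1 Right handed neutrinos

A doublet of energy $E$ decays to leptons at the rate $\Gamma_\nu M_\eta/E$ and gives on average $E/2$ to the $\nu_R$. The injected power per volume is thus $\Gamma_\nu M_\eta^3TK_2(z)/\pi^2$. With $\int z^4K_2\,dz=15\pi/2$ we find $\rho_{\nu_R}/T^4=15D_\nu/(2\pi)$.

One thermalized species has $\rho/T^4=7\pi^2/120$ and contributes $0.047$ to $\Delta N_\text{eff}$. Capping each species at this value gives

$$
\Delta N_\text{eff}\simeq\sum_i\min\Big(0.047,\;0.19\,D_\nu\frac{m_{\nu_i}^2}{\sum m_\nu^2}\Big). \tag{6.1}
$$

In [6] the same reaction produces the $\nu_R$ and damps the condensate, which led to $\Delta N_\text{eff}\lesssim0.028$ and to unobservable values for cogenesis. Here the production is governed by $D_\nu$ and the washout by $D_t$. The $\nu_R$ can therefore thermalize without harming the asymmetry.

Point B has $\Delta N_\text{eff}\simeq0.05$ for a normal hierarchy. This is allowed by [12] and lies above the projected sensitivity of $0.014$ for CMB-HD [25].

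### 6.2 Thermal Diraxions

Thermal Saxions decay to Diraxions with $\Gamma_{aa}=m_S^3/(32\pi v_\sigma^2)$. The freeze-in yield is

$$
Y_a^\text{th}=\frac{135}{4\pi^3g_*}\frac{\Gamma_{aa}}{\mathcal H(m_S)}\simeq5\times10^{-4}\Big(\frac{m_S}{1\text{ GeV}}\Big)\Big(\frac{10^9\text{ GeV}}{v_\sigma}\Big)^2\Big(\frac{30}{g_*}\Big)^{3/2}. \tag{6.2}
$$

At all three points this hot component is less than 1% of the dark matter and adds at most about $0.01$ to $\Delta N_\text{eff}$.

## 7 Isocurvature perturbations and one loop corrections

If $S_i$ is generated by a Hubble-induced mass, the isocurvature bound of [6] for a dimension seven operator is $m_S/v_\sigma\lesssim2\times10^{-5}$. Our benchmarks have $m_S/v_\sigma\leq10^{-9}$.

The Seesaw loop shifts the Saxion mass by

$$
|\Delta m_S^2|\sim\frac{\kappa^2}{16\pi^2}=\frac{\delta^2M_\eta^4}{8\pi^2v_\sigma^2}. \tag{7.1}
$$

This term required a cancellation in [6], because $M_\eta$ had to exceed a very high reheating temperature. For $m_S=1$ GeV our largest value is $4\times10^{-5}\,m_S^2$. It stays small even when multiplied by $\ln(M_\text{Pl}^2/M_\eta^2)$, so no Type I messengers are needed.

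The portal coupling of $\eta$ must obey $\lambda_{\sigma\eta}\lesssim8\pi^2m_S^2/M_\eta^2$. The strongest limit is $2\times10^{-13}$ at point A, comparable to $\lambda_{\sigma H}$ there. We also take $0\leq\lambda_{\sigma\eta}\lesssim\lambda_{\sigma H}$.

## 8 Thermalization

We use late thermalization through the Higgs portal, with $m_S=1$ GeV and a mixing angle $\theta_{SH}=\lambda_{\sigma H}v_Hv_\sigma/m_h^2=10^{-5}$. This choice is allowed by meson decays [26] and corresponds to $\lambda_{\sigma H}$ between $4\times10^{-14}$ and $7\times10^{-13}$.

The radial excitations thermalize at [6]

$$
T_\text{th}\simeq46\text{ TeV}\Big(\frac{\theta_{SH}}{10^{-3}}\Big)^{2/3}\simeq2\text{ TeV}. \tag{8.1}
$$

The field has reached its minimum by then, since $\hat S=v_\sigma$ occurs at $T\geq70$ TeV. The Saxion would only dominate the energy density at $T\sim m_SY_\theta/\varepsilon\lesssim40$ GeV, so the entropy release is negligible. Decays to muons alone limit its lifetime to about $10^{-6}$ s.

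The portal does not disturb the earlier evolution. Its thermal mass $\sqrt{\lambda_{\sigma H}/6}\,T$ is below the frequency $\sqrt{\lambda_\sigma}\hat S$. Its contribution to $x$ at the crossing is at most of order $10^{-4}T^2$, well inside the resonance width. Finally, $\lambda_{\sigma H}>\kappa^2/M_\eta^2$ keeps the doublet mass matrix positive at large $S$.

## 9 Discussion

Table 1 lists three points that reproduce both abundances. All derived entries follow directly from the formulae above.

| | A | B | C |
|---|---|---|---|
| Reheating | matter-like | radiation-like | radiation-like |
| $T_\text{RH}$ [GeV] | $2\times10^8$ | $\geq3\times10^5$ | $\geq10^7$ |
| Explicit breaking | $\sigma^7$ and $\sigma$ | $\sigma^7$ and $\sigma$ | $\lvert\sigma\rvert^6\sigma$ |
| $v_\sigma$ [GeV] | $2.5\times10^9$ | $10^9$ | $1.6\times10^{10}$ |
| $S_i$ [GeV] | $1.22\times10^{18}$ | $5.7\times10^{16}$ | $7\times10^{16}$ |
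| $\varepsilon$ | 0.5 | 0.5 | 0.2 |
| $M_\eta$ [GeV] | $2\times10^7$ | $3\times10^4$ | $10^6$ |
| $b$ | 0.8 | 0.99 | 0.8 |
| $\kappa$ [GeV] | 0.08 | $2\times10^{-7}$ | $3\times10^{-5}$ |
| $(\text{tr}\,Y_\nu^\dagger Y_\nu)^{1/2}$ | $8\times10^{-7}$ | $1.8\times10^{-6}$ | $8\times10^{-7}$ |
| $T_\times$ [GeV] | $5.8\times10^7$ | $8.7\times10^4$ | $2.9\times10^6$ |
| $Y_\theta$ | $7.9\times10^{-3}$ | 3.0 | 6.5 |
| $R$ | $4.7\times10^{-8}$ | $8.9\times10^{-11}$ | $5.8\times10^{-11}$ |
| $W_\text{max}$ | 0.48 | 0.06 | 0.33 |
| $D_t$ | $1.1\times10^{-4}$ | 0.015 | $2.2\times10^{-3}$ |
| $D_\nu$ | $4.5\times10^{-4}$ | 1.5 | $9.0\times10^{-3}$ |
| $Y_B\times10^{11}$ | 7.5–10.5 | 8.0–9.3 | 8.5–10.6 |
| $m_a$ [eV] | 14 | 0.037 | 0.010 |
| $m_S^\text{max}$ [GeV] | $10^6$ | 3.8 | 4.5 |
| $\Delta N_\text{eff}$ from $\nu_R$ | $10^{-4}$ | 0.05 | $2\times10^{-3}$ |

**Table 1.** Benchmarks with $m_S=1$ GeV, $\theta_{SH}=10^{-5}$ and $Z=1$. The range for $Y_B$ reflects only the efficiency factor (4.14). The observed value is $8.7\times10^{-11}$.

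Point A has the same quartic potential, reheating history and initial field value $S_i=0.1M_\text{Pl}$ as [6]. Its reheating temperature lies almost six orders of magnitude below the range quoted there.

For points B and C the yield is independent of $T_\text{RH}$, so any higher reheating temperature works as well. Point B reaches the lowest temperature of the three and has observable dark radiation. Point C shows that one operator can still provide both the rotation and the Diraxion mass.

The gain comes from the transfer mechanism. With the same $v_\sigma$ and $Y_\theta$, equation (4.17) would require temperatures above $10^{17}$ GeV at all three points.

Our results have different levels of accuracy. The bound (4.9) is exact within the linearized kinetic equations, and (4.15) holds at leading order in the SM couplings. The value of $\xi$ and the washout corrections are estimates. The relations (3.1)–(3.3), (5.1), (5.3) and (8.1) are order of magnitude estimates of the kind used in [6], and a lattice study would be needed to improve them.

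Changes of order one in the yields can be absorbed in $S_i$, $M_\eta$ and $m_a$. Points B and C satisfy the warmness bound by a factor of about four, whereas point A satisfies it by six orders of magnitude. We do not claim that the temperatures in table 1 are the lowest possible.

The scenario also has costs. The quartic coupling $\lambda_\sigma\sim10^{-21}$–$10^{-18}$ is smaller than in [6], although it is radiatively stable. The smallness of $m_\nu$ now relies on the small but technically natural couplings $\kappa$ and $Y_\nu$. The Diraxion is too long-lived to give a signal in relic neutrino experiments.

## 10 Conclusion

- **Level crossing:** In the Type II Dirac Seesaw the thermal masses of the two doublets cross at $T_\times\simeq3M_\eta$. The fraction (4.11) of the condensate's charge is transferred there, for any eccentricity and also after fragmentation. Collisions affect it only through the factor $Z$ bounded in (4.9).

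- **Baryon asymmetry:** The asymmetry (4.15) is linear in the neutrino mass. It exceeds the result from the Dirac Weinberg operator by up to thirteen orders of magnitude, and the inverse decay contribution by a factor of about twenty.

- **Cogenesis:** Both abundances are reproduced with $T_\text{RH}=2\times10^8$ GeV for matter-like reheating and $3\times10^5$ GeV for radiation-like reheating. This requires neither a tuned eccentricity, nor early thermalization, nor a second Seesaw.

- **Dark Radiation:** Cogenesis is compatible with $\Delta N_\text{eff}\simeq0.05$. A detection at this level would exclude the high-scale cogenesis scenario, but it can be explained by the resonant one.

## Appendix

### A Collision operators

Gauge interactions are invariant under $\text{U}(2)$ rotations of $(H,\eta)$. At the crossing the equilibrium distribution is proportional to the unit matrix. The linearized gauge collision term therefore acts on the off-diagonal elements exactly as it acts on $f_{HH}-f_{\eta\eta}$. On the latter it is an ordinary linearized Boltzmann operator, which by detailed balance is self-adjoint and non-negative for the weight $w$. Charge conjugation decouples $\phi_+$ from $\phi_-$.

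Top Yukawa reactions absorb or emit a single Higgs, with a relaxation rate $\Gamma_H(p)$. They add $-\frac12\{\Gamma_HP_H,\delta f\}$ to (4.3), where $P_H$ projects on $H$ and $\delta f$ is the deviation from equilibrium. On $\phi_\pm$ this is multiplication by $\gamma(p)=\Gamma_H(p)/2>0$. Collision terms proportional to $U\Delta\mu$ are suppressed relative to the source in (4.4) by a collision rate over $T$, and we neglect them.

Let $\mathcal C_0\geq\gamma$ be the sum of the top and elastic gauge terms, which is common to both sectors. Pair annihilation with a symmetric kernel $\mathcal W\geq0$ adds to $(\phi,\mathcal C_\pm\phi)$ the term

$$
0\leq\frac12\int_{p,p'}\mathcal W(p,p')\,|\phi(p)\pm\phi(p')|^2\leq2\,(\phi,\Gamma_\text{ann}\phi),
$$

where $w\,\Gamma_\text{ann}(p)=\int_{p'}\mathcal W(p,p')$. Thus $\mathcal C_0\leq\mathcal C_\pm\leq\mathcal C_0+2\Gamma_\text{ann}$, and (4.7) holds with $\xi\leq\sup_p2\Gamma_\text{ann}/\gamma$. The remaining reactions that connect particles and antiparticles are of order $\alpha_2^2$ or involve the small quartics. They enter $\xi$ in the same way.

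### B Finite width of the resonance

Take $\mathcal C_+=\mathcal C_-$ and assume that all thermal rates and energies scale with $T$. The spectral decomposition of section 4.3 then makes $G$ a positive superposition of functions

$$
\frac{T^3}{x^2+\zeta^2\Delta c^2T^4},
$$

where $\zeta$ is a relative width. With $dt=-M_0\,dT/T^3$ and $u=T/T_\times$, the time integral of each one is proportional to

$$
\int_0^\infty\frac{du}{(1-u^2)^2+\zeta^2u^4}=\frac{\pi}{2\sqrt{2\sqrt{1+\zeta^2}-2}}=\frac{\pi}{2\zeta}\Big(1+\frac{\zeta^2}{8}+\dots\Big).
$$

The leading term is the narrow width result, and the correction is quadratic in $\zeta$. The region $u>3$ contributes a fraction of about $10^{-2}\zeta$, so the transfer is insensitive to earlier times. The scaling assumption fails for $T\lesssim M_\eta$, where (4.12) applies instead.

### C Bound on the field amplitude

Let $\varphi$ be the two real components of $\sqrt2\,\sigma$, and define $X=S^2-v_\sigma^2$. We multiply the equation of motion by $\varphi$ and average over space and over many oscillations. This gives the virial relation

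$$
\langle\dot\varphi^2\rangle=\langle(\nabla\varphi)^2\rangle+\lambda_\sigma\langle X^2+v_\sigma^2X\rangle .
$$

The energy density is therefore

$$
\rho=\langle(\nabla\varphi)^2\rangle+\frac34\lambda_\sigma\langle X^2\rangle+\frac12\lambda_\sigma v_\sigma^2\langle X\rangle .
$$

If $\langle X\rangle>0$, then $\rho\geq\frac34\lambda_\sigma\langle X\rangle^2$. For either sign of $\langle X\rangle$ it follows that $\langle S^2\rangle\leq v_\sigma^2+\sqrt{4\rho/(3\lambda_\sigma)}$. Setting $\rho=\lambda_\sigma\hat S^4/4$ gives (3.4).
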